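\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{construction}[thm]{Construction}

\begin{document}

\title{Failure of effective Kodaira vanishing on a fixed variety in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every positive characteristic and every dimension $n\ge3$ we construct a smooth projective variety $X$ on which no integer $m$ makes the higher cohomology of $K_X+mL$ vanish for all ample $L$. Thus the effective vanishing theorem of Di Cerbo and Fanelli for surfaces does not extend to higher dimension, even with a bound that depends on $X$ in an arbitrary way. The same holds for $aK_X+mL$ when $1\le a<n/2$. We also find smooth fourfolds with ample canonical divisor and $H^1(X,2K_X)\ne0$ in every positive characteristic. In degree $n-1$ an effective bound does exist, and our examples show that it is close to optimal.
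\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kodaira's theorem says that $K_X+L$ has no higher cohomology when $L$ is an ample divisor on a smooth complex projective variety $X$. It fails in positive characteristic (cf. \cite{raynaud}, \cite{mukai}, \cite{lr}, \cite{totaro}). Serre's theorem still gives vanishing for $K_X+mL$ when $m$ is large, and one would like to know how large.

On surfaces this is well understood. No absolute bound on $m$ exists (cf. \cite{zhang}), just as none exists in Fujita's conjecture (cf. \cite{gzz}). However, following work of Ekedahl, Shepherd-Barron and Terakawa (cf. \cite{ekedahl}, \cite{sb}, \cite{terakawa}), Di Cerbo and Fanelli gave in \cite[Corollary 5.9]{df} a bound which involves only $p$ and the volume of the surface, and is independent of $L$. They expressed the hope of finding effective vanishing theorems in higher dimension \cite[Remark 5.8]{df}. They also showed that the dependence on the surface disappears from their very ampleness bounds once $K_X$ is replaced by $2K_X$.

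Their vanishing theorem allows $L$ to be big and nef. For such divisors on threefolds even asymptotic vanishing is false, by an example of Fujita (cf. \cite{fujita}, \cite[Section 4]{langer}). The remaining problem concerns ample divisors.

\begin{question}\label{q}
Let $X$ be a smooth projective variety in positive characteristic. Is there an integer $m_0$, depending only on $X$, such that
$$H^i(X,K_X+mL)=0$$
for all $i>0$, all $m>m_0$ and all ample $L$? Is there one for $2K_X+mL$?
\end{question}

Our main result answers both parts in the negative. Throughout, the ground field $k$ is algebraically closed of characteristic $p>0$.

\begin{thm}\label{main}
For every $n\ge3$ there is a smooth projective $n$-fold $X$ with $K_X$ ample, finite and separable over an abelian variety, with the following property. Let $a$ and $i$ be positive integers with
$$2a+i\le n.$$
Then there are ample base point free divisors $L_1,L_2,\dots$ on $X$, all with the same top self-intersection, such that for every $j\ge1$
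$$\lim_{\nu\to\infty}h^i(X,aK_X+jL_\nu)=\infty .$$
In particular, for every $m$ there is an ample $L$ on $X$ with $H^i(X,aK_X+jL)\neq0$ for all $1\le j\le m$.
\end{thm}

The closest earlier result we know is \cite[Theorem 4.2]{zhang}, where high multiples of an ample divisor violate Kodaira vanishing. There the variety is a surface, so it has to change with the multiple. The variety of Theorem \ref{main} is fixed, and it contains no rational curves.

Ekedahl proved that $H^1(X,2K_X)=0$ on a minimal surface of general type if $p\ge3$ (cf. \cite{ekedahl}). Our varieties show that from dimension four on no lower bound on $p$ gives such a statement.

\begin{thm}\label{main2}
The variety of Theorem \ref{main} satisfies
$$H^{n-2a+1}(X,aK_X)\neq0\qquad\text{for }2\le a\le n/2 .$$
In particular, for every $p$ there is a smooth fourfold with $K_X$ ample and $H^1(X,2K_X)\ne0$.
\end{thm}

For $a=1$, Theorem \ref{main} covers the degrees $1\le i\le n-2$, and vanishing in degree $n$ is trivial. In the one remaining degree the answer is positive. We write $\vol(X)$ for the volume of $K_X$.

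\begin{thm}\label{main3}
Let $L$ be a big and nef divisor on a smooth projective variety $X$ of dimension $n\ge2$. Then $H^{n-1}(X,K_X+mL)=0$ for all integers
$$m>\frac{2n+\big(\vol(X)/(L^n)\big)^{1/n}}{p-1}.$$
The denominator $p-1$ cannot be replaced by any number larger than $p$.
\end{thm}

Since $(L^n)\ge1$, this settles the first part of Question \ref{q} in every degree. The vanishing in Theorem \ref{main3} is a short deduction from the method of Ekedahl and Koll\'ar \cite[Section II.6]{kollar}, and we claim no new idea for it. See \cite{kt} and \cite[Section 4]{langer} for related results.

These results concern vanishing only. We do not reach the larger goal suggested by \cite{df}, a Matsusaka-type or Fujita-type very ampleness theorem in higher dimension. Nor do our examples obstruct one: $K_X+jL_\nu$ is very ample for $j\ge n+2$ by \cite{keeler}.

The proof of Theorem \ref{main} has two ingredients. The first is a cover $X$ of an abelian variety which is the quotient of a complete intersection by a free action of a twisted form of $\alpha_{p^e}$. Torsors of this kind underlie the work of Tango, Raynaud and Ekedahl (cf. \cite{tango}, \cite{raynaud}, \cite{ekedahl}). The idea of reading the cohomology of a free quotient off that of the group goes back to Serre \cite{serre}; see \cite{abm} for its use with infinitesimal groups. The second ingredient is a hyperbolic automorphism of the abelian variety. It makes a polarisation very small in some directions and very large in the others, which allows one cover to serve for all $j$.

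\section{Preliminary results}

We collect here the tools used in the following sections.

\subsection{Divisors on abelian varieties}

The next statement is proved in \cite[Section 16]{mumford}, in any characteristic.

\begin{thm}[Mumford]\label{index}
Let $\Theta$ be an ample divisor on an abelian variety $A$ of dimension $n$, and let $D$ be a divisor with $\chi(D)\ne0$. The roots of the polynomial $\chi(D+t\Theta)$ are real. If $c$ of them are positive, counted with multiplicity, then $H^b(A,D)=0$ for $b\ne c$ and $h^c(A,D)=|\chi(D)|$.
\end{thm}

The number $c$ is the \emph{index} of $D$. The negative of an ample divisor has index $n$.

Let $E$ be an elliptic curve and let $\theta$ be the product principal polarisation on $E^n$. The divisor $3\theta$ is very ample.

\begin{lemma}\label{hyp}
Let $A=E^n$, $\Theta=3\theta$ and $1\le d\le n-1$. There is an automorphism $g$ of $A$ such that the divisors $\Theta_\nu:=(g^\nu)^*\Theta$ satisfy
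$$\chi(u\Theta-j\Theta_\nu)=3^n\prod_{h=1}^n(u-j\lambda_{\nu,h}),$$
where $0<\lambda_{\nu,1}\le\dots\le\lambda_{\nu,n}$, and where $\lambda_{\nu,d}\to0$ and $\lambda_{\nu,d+1}\to\infty$ as $\nu\to\infty$.
\end{lemma}

\begin{proof}
By Rouch\'e's theorem, $z^n+3z^d+1$ has $d$ roots with $|z|<1$ and $n-d$ roots with $|z|>1$. Its companion matrix $g$ lies in $GL_n(\mathbb Z)$, so it acts on $E^n$. Let $\lambda_{\nu,h}$ be the eigenvalues of $S_\nu:=(g^\nu)^Tg^\nu$. On the unit sphere of $\mathbb R^n$, the form $|g^\nu v|^2$ tends uniformly to $0$ on a subspace of dimension $d$, and to $\infty$ on a subspace of dimension $n-d$. The two limits follow from the min-max principle.

Identify $A$ with its dual by means of $\theta$. The homomorphism attached to $t\theta-(g^\nu)^*\theta$ is the matrix $tI-S_\nu$. Its degree equals both $\det(tI-S_\nu)^2$ and $\chi(t\theta-(g^\nu)^*\theta)^2$. The determinant and the Euler characteristic are monic polynomials in $t$, so they agree. The formula follows because $\chi$ is homogeneous of degree $n$.
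\end{proof}

\subsection{Equations of Artin--Schreier type}

\begin{lemma}\label{flat}
Let $R$ be a ring, let $q\ge2$, and let $l_1,\dots,l_r\in R[x_1,\dots,x_r]$ have degree at most one. Filter
$$R[x_1,\dots,x_r]/(x_1^q+l_1,\dots,x_r^q+l_r)$$
by degree. The associated graded ring is $R[x_1,\dots,x_r]/(x_1^q,\dots,x_r^q)$. In particular the algebra is free of rank $q^r$ over $R$.
\end{lemma}

\begin{proof}
The top-degree forms $x_1^q,\dots,x_r^q$ of the equations are a regular sequence. Hence they generate the ideal of all top-degree forms.
\end{proof}

\subsection{Bend-and-break and pseudo-effective divisors}

The following three results are needed only in Section \ref{s5}.

\begin{thm}[{\cite[Theorem 10]{fujita}}, see also {\cite[Theorem 4.1]{langer}}]\label{asym}
Let $L$ be a big and nef Cartier divisor on a normal projective variety $X$ of dimension at least two. Then $H^1(X,-rL)=0$ for $r\gg0$.
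\end{thm}

\begin{thm}[{\cite[Theorems II.5.8, II.5.14 and Remark II.5.15]{kollar}}]\label{bb}
Let $Y$ be a projective variety of dimension $n$ with local complete intersection singularities, and let $L$ be a nef divisor on $Y$. Let $C\subset Y$ be an irreducible curve which meets the smooth locus and satisfies $K_Y\cdot C<0$. Then through every point of $C$ there is a rational curve $R$ with
$$L\cdot R\le 2n\,\frac{L\cdot C}{-K_Y\cdot C}.$$
\end{thm}

\begin{thm}[\cite{bdpp}; {\cite[Theorem 2.22]{fl}} in any characteristic]\label{dual}
Let $D$ be a divisor on a smooth projective variety. If $D\cdot C\ge0$ for every irreducible curve $C$ meeting some fixed dense open set, then $D$ is pseudo-effective.
\end{thm}

\section{Failure of effective vanishing}

We deduce Theorems \ref{main} and \ref{main2} from the following result, which is proved in the next section. For a power $q=p^e\ge3$ and a dimension $n\ge2$, put
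$$w:=q-2,\qquad \rho:=\frac{qw}{p},\qquad \delta:=nq-n+1 .$$

\begin{thm}\label{cover}
Let $\Theta$ be a very ample divisor on an abelian variety $A$ of dimension $n\ge2$. There are a smooth projective variety $X$ and a finite separable morphism $\pi\colon X\to A$ of degree $q^n$ with the following properties.
\begin{enumerate}
\item $K_X\sim(qw+\delta)\pi^*\Theta$.
\item Let $N$ be an ample divisor on $A$, and let $a\ge1$ and $c\ge0$ be integers with $c+2a-1\le n$. Assume that $H^{c-1}(A,u\Theta-N)=0$ for all integers $u<\rho$. Then there is an injection
$$H^c(A,\rho\Theta-N)\hookrightarrow H^{c+2a-1}\big(X,-\pi^*((a-1)qw\,\Theta+N)\big).$$
\end{enumerate}
\end{thm}

Take $A=E^n$, $\Theta=3\theta$ and $q\ge pn^2$, and let $X$ be given by Theorem \ref{cover}. By (1), $K_X$ is ample. For $1\le a\le n/2$ we have
$$(a-1)\delta<\frac n2\cdot nq\le\frac qp\cdot\frac q2\le\rho ,$$
so the integer
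$$\gamma_a:=\rho-(a-1)\delta$$
is positive.

\begin{proof}[Proof of Theorem \ref{main}]
Put $d:=2a+i-1$ and $c:=n-d$. Then $2\le d\le n-1$ and $c+2a-1=n-i$. Let $\Theta_\nu$ be as in Lemma \ref{hyp} for this $d$, and set $L_\nu:=\pi^*\Theta_\nu$. These divisors are ample and base point free, and $(L_\nu^n)=q^n(\Theta^n)$.

Fix $j\ge1$ and take $\nu$ so large that
$$j\lambda_{\nu,d}<1\qquad\text{and}\qquad j\lambda_{\nu,d+1}>\gamma_a .$$
Let $u\le\gamma_a$ be an integer. The roots of $\chi(u\Theta-j\Theta_\nu+t\Theta)$ are the numbers $j\lambda_{\nu,h}-u$, and none of them is zero. So $u\Theta-j\Theta_\nu$ has index $n$ if $u\le0$, and index $c$ if $1\le u\le\gamma_a$. In both cases Theorem \ref{index} gives
\begin{equation}\label{low}
H^{c-1}(A,u\Theta-j\Theta_\nu)=0 .
\end{equation}

Consider the ample divisor $N:=(a-1)\delta\,\Theta+j\Theta_\nu$. We have
$$\rho\Theta-N=\gamma_a\Theta-j\Theta_\nu,\qquad \pi^*((a-1)qw\,\Theta+N)\sim(a-1)K_X+jL_\nu ,$$
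and (\ref{low}) verifies the hypothesis of Theorem \ref{cover}(2). By Serre duality,
\begin{align*}
h^i(X,aK_X+jL_\nu)&=h^{n-i}(X,-(a-1)K_X-jL_\nu)\\
&\ge h^c(A,\gamma_a\Theta-j\Theta_\nu)=3^n\prod_{h=1}^n|\gamma_a-j\lambda_{\nu,h}| .
\end{align*}
As $\nu\to\infty$, the first $d$ factors tend to $\gamma_a\ge1$ and the other $c\ge1$ factors tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $a\ge2$, the divisor $N:=(a-1)\delta\,\Theta$ is ample. Apply Theorem \ref{cover}(2) with $c=0$, where the vanishing hypothesis is empty. We obtain
$$0\ne H^0(A,\gamma_a\Theta)\hookrightarrow H^{2a-1}(X,-(a-1)K_X),$$
and the last group is dual to $H^{n-2a+1}(X,aK_X)$.
\end{proof}

\section{Covers of abelian varieties in positive characteristic}

In this section we prove Theorem \ref{cover}. For a sheaf $\mathcal F$ on a scheme over $A$, we denote by $\mathcal F(u)$ its twist by the pull-back of $u\Theta$. We omit pull-backs of bundles from $A$ in the notation. Let $F$ be the $e$-th power of the absolute Frobenius. A section $v$ of a vector bundle $\mathcal E$ gives a section $v^{(q)}$ of $F^*\mathcal E$, whose local coordinates are the $q$-th powers of those of $v$.

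\begin{construction}\label{constr}
Choose $s_0,\dots,s_n\in H^0(A,(q-1)\Theta)$ without common zeros. They define an exact sequence of vector bundles
$$0\to\oo_A(-w)\xrightarrow{\ s\ }\mathcal V:=\oo_A(1)^{\oplus(n+1)}\to\mathcal Q\to0 .$$
Let $x=(x_0,\dots,x_n)$ and $y$ be the tautological sections on the total spaces $\Tot\mathcal V$ and $\Tot\mathcal Q$. The projection $\Tot\mathcal V\to\Tot\mathcal Q$ sends $x$ to $y$. Take
$$(\varphi,f)\in P:=\Hom(\mathcal Q,F^*\mathcal V)\oplus H^0(A,F^*\mathcal V),$$
and denote by $\bar\varphi$ and $\bar f$ the compositions with $F^*\mathcal V\to F^*\mathcal Q$. Define
\begin{align*}
Y&:=\{x^{(q)}+\varphi(y)-f=0\}\subset\Tot\mathcal V,\\
X&:=\{y^{(q)}+\bar\varphi(y)-\bar f=0\}\subset\Tot\mathcal Q .
\end{align*}
The projections give morphisms $Y\to X\xrightarrow{\pi}A$.
\end{construction}

By Lemma \ref{flat}, $X$ and $Y$ are finite and flat over $A$, of degrees $q^n$ and $q^{n+1}$. The same lemma gives the following fact.
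\begin{itemize}
\item[$(*)$] As an $\oo_A$-module, $\oo_Y/\oo_A$ has a finite filtration whose quotients are line bundles $\oo_A(-u)$ with $u\ge1$.
\end{itemize}
Together with Theorem \ref{index}, this shows that
\begin{equation}\label{kodY}
H^b(Y,-N)=0\qquad\text{for $b<n$ and every ample divisor $N$ on $A$.}
\end{equation}
We need no information on the singularities of $Y$.

\begin{lemma}\label{smooth}
For general $(\varphi,f)\in P$, the scheme $X$ is smooth and connected, $\pi$ is separable, and $K_X\sim(qw+\delta)\pi^*\Theta$.
\end{lemma}

\begin{proof}
The linear forms $s_ix_j-s_jx_i$ define maps $\mathcal Q\to\oo_A(q)$. They generate $\mathcal Q^\vee(q)$, because $s$ vanishes nowhere. Since $F^*\mathcal V=\oo_A(q)^{\oplus(n+1)}$, the bundle $\mathcal Q^\vee\otimes F^*\mathcal V$ is globally generated.

Fix a closed point $z\in\Tot\mathcal Q$. The $1$-jet at $z$ of the equation of $X$ is an affine-linear function
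$$P\to F^*\mathcal Q\otimes\oo_{\Tot\mathcal Q}/\mathfrak m_z^2 .$$
This map is surjective. Indeed, by varying $\varphi$ we can prescribe the derivative along the fibre of $\Tot\mathcal Q\to A$. By then varying $f$ we can add any $1$-jet pulled back from $A$, because $q\Theta$ is very ample.

The space $\Tot\mathcal Q$ has dimension $2n$, and $F^*\mathcal Q$ has rank $n$. So the jets with value zero and with differential of rank less than $n$ form a closed set of codimension $n+(n+1)$. As this exceeds $2n$, a general pair $(\varphi,f)$ has such a jet at no point $z$. Thus $X$ is smooth.

The map $\pi$ is \'etale over the open set where $\bar\varphi\colon\mathcal Q\to F^*\mathcal Q$ is invertible, and this set is nonempty for general $\varphi$. Lemma \ref{torsor} below shows that $\oo_X\subset\oo_Y$, and $(*)$ gives $H^0(Y,\oo_Y)=k$. Hence $X$ is connected.

Finally, $\det\mathcal Q=\oo_A(n+1+w)$. The canonical bundle of $\Tot\mathcal Q$ is $(\det\mathcal Q)^{-1}$, and the normal bundle of $X$ is $F^*\mathcal Q$. By adjunction,
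$$K_X\sim(q-1)(q+n-1)\pi^*\Theta=(qw+\delta)\pi^*\Theta .\qedhere$$
\end{proof}

\begin{lemma}\label{torsor}
Locally on $X$ we have $\oo_Y=\oo_X[t]/(t^q+\psi)$ for some function $\psi$. For $0\le r<e$, the Hasse derivatives
$$t^b\mapsto\binom{b}{p^r}t^{\,b-p^r}$$
glue to commuting $\oo_X$-linear maps $\partial_r\colon\oo_Y\to\oo_Y(p^rw)$.
\end{lemma}

\begin{proof}
Let $T\subset\Tot\mathcal V$ be the preimage of $X$. It contains $Y$, and it is a torsor over $X$ under the line bundle $\oo_X(-w)$. On $T$ the section $x^{(q)}+\varphi(y)-f$ has zero image in $F^*\mathcal Q$. So it takes values in the subbundle $F^*\oo(-w)$ of $F^*\mathcal V$.

Locally on $X$, choose a lift $x'$ of $y$ to $\mathcal V$ and a generator $v$ of $\oo(-w)\subset\mathcal V$. The equation $x=x'+tv$ defines a coordinate $t$ on $T$, and
$$x^{(q)}+\varphi(y)-f=t^qv^{(q)}+\big((x')^{(q)}+\varphi(y)-f\big)=(t^q+\psi)\,v^{(q)}$$
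for some $\psi\in\oo_X$. This proves the first claim.

The Hasse derivative of order $p^r$ of a polynomial $G(t)$ is the coefficient of $\epsilon^{p^r}$ in $G(t+\epsilon)$. It is well defined on $\oo_Y$, because $(t+\epsilon)^q\equiv t^q$ modulo $\epsilon^q$. Hasse derivatives commute with each other. The substitution $t\mapsto t+\epsilon$ is the translation $x\mapsto x+\epsilon v$. Hence the operator is independent of $x'$ and homogeneous of degree $p^r$ in $v$. It therefore defines a global map $\oo_Y(-p^rw)\to\oo_Y$.
\end{proof}

Next we resolve $\oo_X$ by twists of $\oo_Y$. The complex is a twisted form of the standard one computing the cohomology of $\alpha_q$ (cf. \cite[Chapter I.4]{jantzen}). Put
$$\mu(2b):=bp,\qquad\mu(2b+1):=bp+1 .$$
For $\beta=(\beta_0,\dots,\beta_{e-1})\in\mathbb Z_{\ge0}^e$, put $|\beta|:=\sum_r\beta_r$ and $\wt(\beta):=\sum_rp^r\mu(\beta_r)$. Since $\mu(b)\le bp/2$ and $p^r\le q/p$, we have
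\begin{equation}\label{wt}
\wt(\beta)\le\frac q2\,|\beta| .
\end{equation}
Define
$$\mathcal C^h:=\bigoplus_{|\beta|=h}\oo_Y(\wt(\beta)\,w).$$
The differential $\mathcal C^h\to\mathcal C^{h+1}$ is a sum over $r$, with the usual signs of a tensor product. Its $r$-th term raises $\beta_r$ by one. It equals $\partial_r$ if $\beta_r$ is even and $\partial_r^{\,p-1}$ if $\beta_r$ is odd.

\begin{lemma}\label{res}
The sequence $0\to\oo_X\to\mathcal C^0\to\mathcal C^1\to\cdots$ is an exact complex.
\end{lemma}

\begin{proof}
The claim is local on $X$. Let $U_r$ be the $k$-vector space with basis $1,t^{p^r},\dots,t^{(p-1)p^r}$. Writing exponents in base $p$ gives an isomorphism of $\oo_X$-modules
$$\oo_Y\simeq\oo_X\otimes_kU_0\otimes_k\dots\otimes_kU_{e-1}.$$
By Lucas' theorem, $\binom b{p^r}$ is congruent modulo $p$ to the $r$-th digit of $b$. So $\partial_r$ acts only on the factor $U_r$, where it is a nilpotent Jordan block of size $p$ with kernel $k\cdot1$. Consequently
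$$U_r\xrightarrow{\partial_r}U_r\xrightarrow{\partial_r^{p-1}}U_r\xrightarrow{\partial_r}\cdots$$
is a resolution of $k$. Locally, $\mathcal C^\bullet$ is the tensor product over $k$ of $\oo_X$ with these $e$ resolutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Take $X$ as in Lemma \ref{smooth}. Only (2) remains to be proved. Put $M:=(a-1)qw\,\Theta+N$, and let $\mathcal Z^h$ be the kernel of $\mathcal C^h\to\mathcal C^{h+1}$. By Lemma \ref{res}, $\mathcal Z^0=\oo_X$ and the sequences
$$0\to\mathcal Z^h\to\mathcal C^h\to\mathcal Z^{h+1}\to0$$
are exact.

If $|\beta|\le2a-2$, then $\wt(\beta)\le(a-1)q$ by (\ref{wt}), so $M-\wt(\beta)w\,\Theta$ is ample. By (\ref{kodY}),
\begin{equation}\label{acyc}
H^b(X,\mathcal C^h(-M))=0\qquad\text{for $h\le2a-2$ and $b<n$.}
\end{equation}
Since $c+2a-2<n$, the connecting maps
$$H^c(\mathcal Z^{2a-1}(-M))\to H^{c+1}(\mathcal Z^{2a-2}(-M))\to\dots\to H^{c+2a-1}(\oo_X(-M))$$
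are all injective.

Now take $\beta=(0,\dots,0,2a-1)$. Then $\wt(\beta)w=(a-1)qw+\rho$, so the corresponding summand of $\mathcal C^{2a-1}(-M)$ is $\oo_Y(\rho\Theta-N)$. Every $\partial_r$ kills $\oo_X$. Hence the subsheaf $\oo_X(\rho\Theta-N)$ of this summand lies in $\mathcal Z^{2a-1}(-M)$. We obtain maps
$$H^c(A,\rho\Theta-N)\to H^c(X,\mathcal Z^{2a-1}(-M))\to H^c(Y,\rho\Theta-N),$$
where the second is the projection to the summand. Their composition is the pull-back to $Y$. Its kernel is a quotient of
$$H^{c-1}\big(A,(\oo_Y/\oo_A)(\rho\Theta-N)\big),$$
which vanishes by $(*)$ and the hypothesis. So the first map is injective, and the theorem follows.
\end{proof}

\begin{rmk}
For divisors pulled back from $A$, the range $2a+i\le n$ in Theorem \ref{main} is exact. Suppose that $a,i\ge1$ and $2a+i>n$. Let $L$ be ample on $A$ and let $j>qw(\Theta^n)/2$. We claim that $H^i(X,aK_X+j\pi^*L)=0$.

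Put $M:=(a-1)(qw+\delta)\Theta+jL$. By duality and Lemma \ref{res}, it suffices that $H^b(\mathcal C^h(-M))=0$ whenever $b+h=n-i$. For $h\le2a-2$ this is (\ref{acyc}). Otherwise $h=2a-1$ and $b=0$. By (\ref{wt}) and $(*)$, the sheaf $\mathcal C^{2a-1}(-M)$ is filtered by line bundles $\oo_A(u\Theta-jL)$ with $u\le qw/2$. These have negative degree with respect to $\Theta$, so they have no sections.
\end{rmk}

\section{An effective vanishing theorem in degree $n-1$}\label{s5}

In degree $n-1$, a nonzero cohomology class produces an inseparable cover. As in \cite[Section II.6]{kollar} and \cite[Section 5]{df}, we apply bend-and-break to this cover.

\begin{lemma}\label{psef}
Let $L$ be a big and nef divisor on a smooth projective variety $X$ of dimension $n\ge2$. If $H^1(X,-mL)\ne0$ for some $m\ge1$, then $K_X-((p-1)m-2n)L$ is pseudo-effective.
\end{lemma}

\begin{proof}
By Theorem \ref{asym} there is an $r\ge m$ such that the Frobenius map
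$$H^1(X,-rL)\to H^1(X,-prL)$$
has a nonzero kernel. A nonzero element of the kernel defines a purely inseparable cover $\sigma\colon Y\to X$ of degree $p$ (cf. \cite[II.6.1]{kollar}). The scheme $Y$ is a divisor in a torsor under $\oo_X(-rL)$, with local equations $t^p=\psi$, where $\psi$ is not a $p$-th power. So $Y$ is integral and a local complete intersection, and adjunction gives
$$K_Y\sim\sigma^*(K_X-(p-1)rL).$$

Since $L$ is big, there is a dense open set $U\subset X$ such that $L\cdot R\ge1$ for every irreducible curve $R$ meeting $U$. We may also assume that $\sigma^{-1}(U)$ is smooth. Let $C\subset Y$ be an irreducible curve meeting $\sigma^{-1}(U)$, and suppose that $(K_Y+2n\,\sigma^*L)\cdot C<0$. Theorem \ref{bb} then gives a curve meeting $\sigma^{-1}(U)$ on which $\sigma^*L$ has degree less than one. This contradicts the choice of $U$.

It follows that $K_X-((p-1)r-2n)L$ has nonnegative degree on every curve meeting $U$. By Theorem \ref{dual} it is pseudo-effective. The lemma follows because $r\ge m$.
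\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $m$ satisfy the stated inequality, so that $(p-1)m-2n>0$. If $H^{n-1}(X,K_X+mL)\ne0$, then Serre duality and Lemma \ref{psef} give
$$\vol(X)\ge\big((p-1)m-2n\big)^n(L^n).$$
This contradicts the choice of $m$.

For the last claim, let $X$ be as in Theorem \ref{cover} and let $L=\pi^*\Theta$. Part (2) of that theorem, with $a=1$, $c=0$ and $N=\rho\Theta$, shows that $H^1(X,-\rho L)\ne0$. By part (1), $(\vol(X)/(L^n))^{1/n}=qw+\delta$. As $q\to\infty$,
$$\frac{2n+qw+\delta}{\rho}\longrightarrow p .$$
So the statement with a denominator larger than $p$ fails at $m=\rho$ once $q$ is large.
\end{proof}

\end{document}
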